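\documentclass[12pt,fleqn,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\vH}{\vec{\mathscr{H}}}
\newcommand{\harm}{\Omega^1_{\rm harm}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Null}{\operatorname{Null}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Ginzburg--Landau equations on Riemann surfaces:\\ a short proof of a corrected bifurcation theorem}
\author{Claude}
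\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Chouchkov, Ercolani, Rayan and Sigal on Ginzburg--Landau solutions bifurcating from constant curvature connections. That theorem is false as stated, so it cannot be proved at full strength. We
\begin{itemize}
\item show that, for every metric on every surface of genus at least two, its existence claim fails on an open dense set of the allowed connections if $\kappa^2\ne\frac12$, and its uniqueness claim fails if $\kappa^2=\frac12$;
\item prove existence, the asymptotic formulas and local uniqueness when $\kappa^2\neq\frac12$ and the connection is a non-degenerate critical point of the Abrikosov function;
\item describe all solutions near the bifurcation point under the original hypotheses, by a short argument which uses the Bogomolny expressions as coordinates.
\end{itemize}
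\end{abstract}

\section{The Ginzburg--Landau equations}\label{sec:intro}

Consider a compact connected Riemann surface $X$ of genus $g$, with a smooth hermitian metric $h$, and a unitary line bundle $E\to X$ of degree $n$. Let $\kappa>0$. After the section is multiplied by $\sqrt r$, the Ginzburg--Landau equations for the metric $rh$ become
\begin{equation}\label{GLE}
\begin{cases}
-\Delta_a\psi=\kappa^2(r-|\psi|^2)\psi,\\
d^*da=J(\psi,a):=\Im(\bar\psi\nabla_a\psi),
\end{cases}
\end{equation}
with all operators taken in the metric $h$. The unknowns are a section $\psi$, a unitary connection $a$ and the number $r$. Here $-\Delta_a=\nabla_a^*\nabla_a$ and, locally, $\nabla_a=d-ia$. This is the sign for which \eqref{GLE} are the critical point equations of
\begin{equation}\label{energy}
\cE_r(\psi,a)=\|\nabla_a\psi\|^2+\|da\|^2+\tfrac{\kappa^2}{2}\big\||\psi|^2-r\big\|^2 .
\end{equation}

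We use the following notation.

$\omega$ is the area form and $\av f=|X|^{-1}\int_Xf\omega$. The $L^2$ norms $\|\cdot\|$ and inner products $(\cdot,\cdot)$ are formed with this average.

$\sH^k$ and $\vH^k$ are the Sobolev spaces of sections and of real co-closed one-forms, and $\harm$ is the space of real harmonic one-forms. In the theorems, remainders and neighbourhoods refer to the norm of $\sH^2\times\vH^2\times\R$.

$b=2\pi n/|X|$. A connection $a^c$ has \emph{constant curvature} if $da^c=b\omega$. Then $(0,a^c,r)$ solves \eqref{GLE} for all $r$. Solutions with $\psi\ne0$ are called \emph{non-trivial}.

$\p_a''$ is the $(0,1)$-part of $\nabla_a$. It makes $E$ a holomorphic bundle, and so assigns to $a$ a point of the Jacobian. For $1\le n\le g$, we call $a^c$ \emph{regular} if this point is a regular value of the Abel--Jacobi map $\Phi:X^{(n)}\to Jac(X)$, in the sense that it is a value at which $d\Phi$ has rank $n$. Classically, this is equivalent to $\dim\Null\p''_{a^c}=1$, and the gauge classes of regular connections form a manifold $W$ of real dimension $2n$ (Appendix \ref{sec:regular}).

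For regular $a^c$, let $\phi$ span $\Null\p''_{a^c}$, with $\|\phi\|=1$. The \emph{Abrikosov function} on $W$ and the associated threshold are
\begin{equation}\label{beta}
\beta(a^c)=\av{|\phi|^4},\qquad \kappa_c^2(a^c)=\tfrac12\big(1-\beta(a^c)^{-1}\big).
\end{equation}

The main theorem of Chouchkov, Ercolani, Rayan and Sigal \cite[Theorem 1.1]{CERS} asserts that for \emph{every} regular $a^c$ there is a branch of solutions
\begin{equation}\label{branch}
(\psi_s,a_s,r_s)=\big(s\phi+O(s^3),\ a^c+O(s^2),\ b/\kappa^2+O(s^2)\big),
\end{equation}
that each $r$ near $b/\kappa^2$ with $(\kappa^2r-b)(\kappa^2-\kappa_c^2(a^c))>0$ is attained on it, at
\begin{equation}\label{s-r}
s^2=\frac{\kappa^2r-b}{\beta(a^c)(\kappa^2-\kappa_c^2(a^c))}+O\big((\kappa^2r-b)^2\big),
\end{equation}
and that up to gauge equivalence there are no other non-trivial solutions near the line $\{(0,a^c,r):r>0\}$.\footnote{The printed statement has $b$ in place of $b/\kappa^2$ and normalizes $\phi$ in $\sH^2$. We treat these as misprints: the first equation in \eqref{GLE} forces $\kappa^2r_s\to b$, and $\beta$ is defined there with the $L^2$ normalization. Our counterexamples do not depend on this reading. They include $\kappa=1$ and apply to any normalization.}

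This statement is false. The next theorem is our replacement for it. Let $N$ be the line above without the points at which $\kappa^2r$ is an eigenvalue of $-\Delta_{a^c}$ larger than $b$. Those are further candidates for bifurcation, and we claim nothing about them.

\begin{theorem}\label{thm:main}
Let $1\le n\le g$ and let $a^c$ be regular.
\begin{enumerate}[(i)]
\item Suppose $\kappa^2\ne\frac12$ and $a^c$ is a non-degenerate critical point of $\beta:W\to\R$. Then the branch \eqref{branch} exists and satisfies the assertion \eqref{s-r}. Up to gauge equivalence, it contains all non-trivial solutions in a neighbourhood of $N$.
\item Suppose $\kappa^2\ne\frac12$ and $a^c$ is not a critical point of $\beta$. Then some neighbourhood of $N$ contains no non-trivial solution.
\item Suppose $\kappa^2=\frac12$. Then a branch \eqref{branch} satisfying \eqref{s-r} exists. For each $s$, the solution belongs to a $2n$-parameter family of gauge inequivalent solutions, and local uniqueness fails.
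\end{enumerate}
\end{theorem}

Our second result shows that case (ii) is the typical one.

\begin{theorem}\label{thm:nonconst}
Let $g\ge2$ and $1\le n\le g$. For every metric $h$, the critical points of $\beta$ form a closed nowhere dense subset of $W$. Hence, if $\kappa^2\ne\frac12$, the branch \eqref{branch} fails to exist for an open dense set of regular connections.
\end{theorem}

Appendix \ref{sec:example} gives an explicit example in which case (i) occurs.

On flat tori the bifurcating solutions are Abrikosov's vortex lattices \cite{Abr}; see \cite{TS} for a rigorous treatment. The Lyapunov--Schmidt scheme of that work is followed in \cite{CERS} and, for non-compact surfaces, in \cite{ESZ}. Remark \ref{rem:error} locates the error in \cite{CERS}, of which we know no earlier mention. Nagy \cite{Nagy} obtains solutions by minimization. Nagy and Oliveira \cite{NO} prove bifurcation on manifolds with vanishing first Betti number, and point out that harmonic one-forms obstruct their method otherwise. On K\"ahler manifolds with $\kappa^2\ge\frac12$, they obtain a sequence bifurcating from some unspecified connection. For $\kappa^2=\frac12$, the existence of a $2n$-parameter family of solutions is known from \cite{Br,GP}; its small amplitude limit is studied in \cite{MR,Rink}.

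Theorem \ref{thm:main} follows from a description of all small solutions, which needs no hypothesis on $\beta$ or $\kappa$.

\begin{theorem}\label{thm:reduction}
Let $1\le n\le g$ and let $a^c$ be regular. There is a chart $z\mapsto a^z$ of $W$, with unit sections $\phi^z\in\Null\p''_{a^z}$, such that $(\phi^0,a^0)=(\phi,a^c)$. There are also smooth functions $\beta_s(z)$ and $r_{s,z}$ of $(s,z)$ near $0\in\R\times\R^{2n}$, even in $s$ and with $\beta_0(z)=\beta(a^z)$, and mutually gauge inequivalent pairs $(\psi_{s,z},a_{s,z})$, $s>0$, with the following properties.
\begin{enumerate}[(a)]
\item $(\psi_{s,z},a_{s,z},r_{s,z})$ solves \eqref{GLE} if and only if $(\kappa^2-\frac12)\nabla\beta_s(z)=0$.
\item These solutions satisfy, uniformly in $z$,
\begin{align}
&\psi_{s,z}=s\phi^z+O(s^3),\qquad a_{s,z}=a^z+O(s^2),\label{exp-fields}\\
&\kappa^2r_{s,z}=b+s^2\beta(a^z)\big(\kappa^2-\kappa_c^2(a^z)\big)+O(s^4).\label{exp-r}
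\end{align}
\item Every non-trivial solution close enough to $(0,a^c,b/\kappa^2)$ is one of these, up to a constant phase, and $(s,z)\to0$ as the solution approaches that point.
\end{enumerate}
\end{theorem}

At a degenerate critical point of $\beta$, this reduces existence and uniqueness exactly to an equation in $2n$ variables, which we do not analyse further.

The proof rests on one observation. At fixed amplitude $\|\psi\|=s$, the energy is, up to constants,
\[
\|v\|^2+\tfrac12(\kappa^2-\tfrac12)s^2\av{|\psi/s|^4},
\]
where $v$ is the rescaled pair of Bogomolny expressions, and \emph{$v$ can be used as a coordinate, even at $s=0$}. The implicit function theorem is then applied to a perturbation of the identity, and the orders of the remainders follow from parity in $s$. No projected system, lemmas on the current $J$, term by term expansion of the equations or uniformization is needed.

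The ingredients are familiar. Completing the square is due to Bogomolny \cite{Bog}, and dividing by the amplitude is the device of \cite{CR}. For perturbations of a manifold of critical points see \cite{AM}. The selection of solutions by $\beta$ goes back to \cite{Abr}, and near $\kappa^2=\frac12$ the quartic term appears as a potential on the vortex moduli space in \cite{Stu}.

Sections \ref{sec:energy} and \ref{sec:linear} contain one lemma each. Theorems \ref{thm:reduction} and \ref{thm:main} are proved in Section \ref{sec:bif}, and Theorem \ref{thm:nonconst} in Section \ref{sec:nonconst}. No result of \cite{CERS} is used.

\section{Energy at fixed amplitude}\label{sec:energy}

Integrating the pointwise identity $(|\nabla_au|^2-2|\p_a''u|^2)\,\omega=|u|^2da+dJ(u,a)$ gives
\begin{equation}\label{bog}
\|\nabla_au\|^2=2\|\p''_au\|^2+\av{(*da)|u|^2}.
\end{equation}
In particular, $\Null(-\Delta_a-b)=\Null\p_a''$ when $a$ has constant curvature.

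Fix a regular $a^c$ and its section $\phi$. Let $Y$ be the real Hilbert space of triples $y=(w,\eta,\gamma)$, where $w\in\sH^1$ with $(\phi,w)=0$, $\eta\in\harm$, and $\gamma\in\vH^1$ is co-exact. For $y\in Y$ and $s\in\R$ put
\begin{equation}\label{ansatz}
u=\frac{\phi+w}{\|\phi+w\|},\qquad \psi=su,\qquad a=a^c+\eta+s\gamma .
\end{equation}
By the Hodge decomposition, each pair in $\sH^1\times(a^c+\vH^1)$ with $(\phi,\psi)>0$ has this form for exactly one $s>0$ and one $y$. Define
\[
V_s(y)=\Big(\sqrt2\,\p_a''u,\ *d\gamma+\tfrac s2(|u|^2-1)\Big),\qquad
F_s(y)=\|V_s(y)\|^2+\eps s^2\av{|u|^4},
\]
where $\eps=\frac12(\kappa^2-\frac12)$. The map $V_s$ takes values in the real Hilbert space $Z$ of pairs consisting of an $E$-valued $(0,1)$-form and a real function of mean zero, both in $L^2$. Since $H^1\subset L^4$, both $V$ and $F$ are smooth in $(y,s)$.

\begin{lemma}\label{lem:var}
For $s>0$, the triple $(\psi,a,r)$ is a weak solution of \eqref{GLE} if and only if $y$ is a critical point of $F_s$ and
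\begin{equation}\label{r}
\kappa^2r=\|\nabla_au\|^2+\kappa^2s^2\av{|u|^4}.
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{bog} and $*da=b+s\,{*d\gamma}$ into \eqref{energy} and complete the square:
\[
\cE_r(\psi,a)=s^2F_s(y)+b^2+\tfrac12\kappa^2r^2+(b-\kappa^2r)s^2+\tfrac14s^4 .
\]
Every $H^1$ variation of $(\psi,a)$ is a sum of a gauge variation $(if\psi,df)$ with $f\in H^2(X,\R)$, a variation of $y$, and a real multiple of $(\psi,0)$. The differential of $\cE_r$ always vanishes on the first kind. It vanishes on the second kind exactly when $dF_s(y)=0$, and on the third exactly when \eqref{r} holds.
\end{proof}

\section{The linear problem}\label{sec:linear}

We have $V_0(0)=0$, and the derivative of $V_0$ at $0$ is
\[
L(w,\eta,\gamma)=\big(\sqrt2\,(\p''_{a^c}w-i\eta^{0,1}\phi),\ *d\gamma\big).
\]
The next lemma is a form of the classical fact that divisors on a curve deform without obstruction.

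\begin{lemma}\label{lem:onto}
The map $L:Y\to Z$ is onto, and $K=\Null L$ has real dimension $2n$. An element of $K$ has $\gamma=0$ and is determined by $\eta$.
\end{lemma}

\begin{proof}
By Hodge theory, $*d$ is an isomorphism from co-exact forms to functions of mean zero, so only the first component matters. By Riemann--Roch, $\p''_{a^c}$ is Fredholm of complex index $n-g+1$. Restricting it to $\phi^\perp$ lowers the index by one and does not change the range. The variable $\eta$ adds $2g$ real dimensions. Thus $L$ is Fredholm of real index $2n$.

Let $\sigma$ be orthogonal to the range of the first component. Then $(\p''_{a^c})^*\sigma=0$, which says that $\bar\sigma$ is a holomorphic one-form with values in $\bar E=E^*$. So $\zeta=\bar\sigma\phi$ is a holomorphic one-form on $X$, and there is $\eta\in\harm$ with $-i\eta^{0,1}=\bar\zeta$. For this $\eta$,
\[
0=\Re(\sigma,-i\eta^{0,1}\phi)=\av{|\sigma|^2|\phi|^2}.
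\]
As $\phi$ has finitely many zeros, $\sigma=0$. Hence $L$ is onto and $\dim K=2n$. Finally, if $(w,0,0)\in K$, then $w\in\C\phi\cap\phi^\perp=\{0\}$.
\end{proof}

\begin{remark}\label{rem:error}
In \cite[(5.14)]{CERS}, the correction to $s\phi$ is asserted to be $O(s^3)$ uniformly in the harmonic part $\eta$ of the connection. But its equation has the source term $-2is\,\eta\cdot\nabla_{a^c}\phi$, of order $s|\eta|$. Omitting this term leads, in the bifurcation equation for $\eta$, to the positive definite form $\av{|\phi|^2|\eta|^2}=\|L(0,\eta,0)\|^2$, which is then inverted. Keeping it leads to $\min_w\|L(w,\eta,0)\|^2$, which by Lemma \ref{lem:onto} vanishes on a space of dimension $2n$.
\end{remark}

\section{Bifurcation analysis}\label{sec:bif}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
\emph{Step 1: coordinates.} Let $P$ be the orthogonal projection of $Y$ onto $K\cong\R^{2n}$. By Lemma \ref{lem:onto} and the inverse function theorem,
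\[
(v,z,s)=(V_s(y),Py,s)
\]
are smooth coordinates on $Y\times\R$ near $0$. Write $\av{|u|^4}=Q(v,z,s)$. Then $F_s=\|v\|^2+\eps s^2Q$, and $F_s$ is stationary in $v$ exactly when
\begin{equation}\label{v-eq}
v=-\tfrac12\eps s^2\,\nabla_vQ(v,z,s).
\end{equation}
By the implicit function theorem, \eqref{v-eq} has a unique small solution $v=v(z,s)$. It is smooth and $O(s^2)$. At this $v$, define $(\psi_{s,z},a_{s,z},r_{s,z})$ by \eqref{ansatz} and \eqref{r}, and put
\[
\beta_s(z)=Q+\tfrac14\eps s^2\|\nabla_vQ\|^2,\qquad\text{so that}\qquad F_s=\eps s^2\beta_s(z).
\]
For $s>0$, the critical points of $F_s$ near $0$ are therefore the points with $v=v(z,s)$ and $\eps\nabla\beta_s(z)=0$. With Lemma \ref{lem:var}, this proves (a).

A gauge transformation between two of these pairs changes $a$ by a small harmonic form with periods in $2\pi\Z$, that is, by zero. It is then constant, and $(\phi,\psi)>0$ makes it the identity. So the pairs are mutually inequivalent.

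\emph{Step 2: expansions.} At $s=0$ we have $v=0$. There $a^z:=a$ has constant curvature and $\phi^z:=u$ satisfies $\p''_{a^z}\phi^z=0$. The derivative of $z\mapsto y$ at $0$ is the inclusion of $K$. By Lemma \ref{lem:onto}, $z\mapsto a^z$ is thus an immersion into the $2n$-dimensional manifold $W$, hence a chart. Clearly $\beta_0(z)=\beta(a^z)$.

The substitution $(\gamma,s)\mapsto(-\gamma,-s)$ preserves $u$, $a$ and $z$, and changes the sign of the second component of $v=(v_1,v_2)$. By uniqueness in \eqref{v-eq}, the smooth functions $u,a,r,\beta_s$ of $(s,z)$ are even in $s$. This gives \eqref{exp-fields} in the $H^1$ norms. By \eqref{r} and \eqref{bog},
\[
\kappa^2r=b+\|v_1\|^2+s\av{v_2|u|^2}+s^2\big[(\kappa^2-\tfrac12)\av{|u|^4}+\tfrac12\big].
\]
Since $v=O(s^2)$ and $(\kappa^2-\frac12)\beta+\frac12=\beta(\kappa^2-\kappa_c^2)$, we obtain \eqref{exp-r} with remainder $O(s^3)$. Evenness improves it to $O(s^4)$.

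\emph{Step 3: the $H^2$ norms.} For a solution, put $\alpha=a-a^z$. Since $d^*\alpha=0$, equations \eqref{GLE} read
\begin{align}
(-\Delta_{a^z}-b)u&=(\kappa^2r-b-\kappa^2|\psi|^2-|\alpha|^2)u-2i\alpha\cdot\nabla_{a^z}u,\label{u-eq}\\
(d^*d+dd^*)\alpha&=s^2J(u,a).\label{a-eq}
\end{align}
On the left of \eqref{u-eq} we may replace $u$ by $u-\phi^z$. By Step 2 and the embeddings $H^1\subset L^p$, $p<\infty$, the right side of \eqref{u-eq} is $O(s^2)$ in $L^{3/2}$. The elliptic estimate gives $u-\phi^z=O(s^2)$ in $W^{2,3/2}\subset W^{1,6}$. Both right sides are then $O(s^2)$ in $L^2$, so $u-\phi^z$ and $\alpha$ are $O(s^2)$ in $H^2$. This proves (b).

\emph{Step 4: there are no other solutions.} Let non-trivial solutions $(\psi_j,a_j,r_j)$ tend to $(0,a^c,r_*)$. Put $s_j=\|\psi_j\|$ and $u_j=\psi_j/s_j$. Since $H^2\subset L^\infty$, equation \eqref{u-eq} with $z=0$ gives
\begin{equation}\label{approx}
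\|(-\Delta_{a^c}-\kappa^2r_*)u_j\|=o(1)\,\|u_j\|_{\sH^1}.
\end{equation}
If $\kappa^2r_*=b$, the operator on the left is invertible on $\phi^\perp$. So the component of $u_j$ in $\phi^\perp$ tends to zero in $\sH^2$. After a change of phase, $(\phi,u_j)>0$ and $u_j\to\phi$. In the variables \eqref{ansatz} we have $w_j\to0$ and $\eta_j\to0$. Also $d^*d\gamma_j=s_jJ(u_j,a_j)\to0$ in $L^2$, so $\gamma_j\to0$. Thus $(y_j,s_j)\to0$, and Lemma \ref{lem:var} and Step 1 give (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\kappa^2r_*$ is not an eigenvalue of $-\Delta_{a^c}$, then \eqref{approx} is impossible. So non-trivial solutions can accumulate on $N$ only at $(0,a^c,b/\kappa^2)$, where Theorem \ref{thm:reduction} lists them.

In case (ii), $\nabla\beta_s(z)\ne0$ near $(s,z)=0$, so there are none. In case (iii), every small $(s,z)$ with $s>0$ gives a solution, and we set $z_s=0$. In case (i), the implicit function theorem shows that $\nabla\beta_s(z)=0$ has a unique small solution $z_s$. It is smooth and even in $s$, with $z_0=0$, so $z_s=O(s^2)$.

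In cases (i) and (iii), the solutions with $z=z_s$ satisfy \eqref{branch} in the $H^1$ norms. By Step 3, with $(\phi,a^c)$ in place of $(\phi^z,a^z)$, they do so in $H^2$. Moreover, $r_s$ is smooth and
\[
\kappa^2r_s-b=s^2\beta(a^c)\big(\kappa^2-\kappa_c^2(a^c)\big)+O(s^4).
\]
If $\kappa\ne\kappa_c(a^c)$, this is strictly monotone for small $s>0$, and inverting it gives \eqref{s-r}.
\end{proof}

\section{Proof of Theorem \ref{thm:nonconst}}\label{sec:nonconst}

The critical set is closed, so we must show that $\beta$ is not constant on any open set. We first derive a consequence of constancy by carrying one zero of $\phi$ around a loop in $X$.

Fix a canonical homology basis $A_j,B_j$. Let $\vec\zeta=(\zeta_1,\dots,\zeta_g)$ be the normalized holomorphic one-forms, $\Lambda\subset\C^g$ their period lattice, and $T>0$ the imaginary part of the matrix of $B$-periods. Define a real-linear isomorphism $t\mapsto\eta_t$ from $\C^g$ to $\harm$ by
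\[
i\eta_t^{0,1}=\pi\sum_{j,k}t_j(T^{-1})_{jk}\,\bar\zeta_k .
\]
We use the prime form \cite[Ch.~IIIb, \S1]{Mum}. It can be viewed as a holomorphic function $\mathsf E(x,p)$ of two points of the universal cover $\tilde X$. It vanishes, to first order, exactly when $x$ and $p$ lie over the same point of $X$. The ratio $\mathsf E(x,p)/\mathsf E(x,q)$ is unchanged when $x$ is carried around $A_j$, and is multiplied by $\exp(2\pi i\int_q^p\zeta_j)$ when $x$ is carried around $B_j$.

\begin{lemma}\label{lem:polar}
Let $1\le n\le g$ and suppose $\beta$ is constant near $a^c\in W$. Then for each $t\in\Lambda$ there is $\chi:X\to U(1)$, unique up to a constant phase, with $d\chi=i\eta_t\chi$, and
\begin{equation}\label{polar}
\av{|\phi|^4\chi^2}=\beta(a^c)\,\av{|\phi|^2\chi}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $q\in\tilde X$ lie over a zero of $\phi$. Put $I(x)=\int_q^x\vec\zeta$ and, for $p\in\tilde X$,
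\[
f_p(x)=\frac{\mathsf E(x,p)}{\mathsf E(x,q)}\,\exp\big(-2\pi i\,I(p)\cdot T^{-1}\Im I(x)\big).
\]
The multipliers of the two factors cancel, so $f_p$ is single-valued on $X$. Away from its pole, $\bar\p f_p=i\eta_{I(p)}^{0,1}f_p$, and the pole is cancelled by the zero of $\phi$. Hence $\phi_p=f_p\phi$ is a smooth non-zero section of $E$, holomorphic for the constant curvature connection $a^c+\eta_{I(p)}$. It depends holomorphically on $p$, and $\phi_q=\phi$.

The function
\[
G(p,p')=\av{(\bar\phi_{p'}\phi_p)^2}-\beta(a^c)\av{\bar\phi_{p'}\phi_p}^2
\]
is holomorphic in $p$ and antiholomorphic in $p'$. By hypothesis, $G(p,p)=0$ for $p$ near $q$. So all its Taylor coefficients at $(q,q)$ vanish, and $G\equiv0$ on $\tilde X\times\tilde X$.

Now choose $p$ over the same point of $X$ as $q$, with $I(p)=t$. Then $f_p$ has no zero or pole, so $\log|f_p|$ is harmonic on $X$ and therefore constant. Thus $f_p=c\chi$ with $c>0$ and $|\chi|=1$. The real forms $-i\chi^{-1}d\chi$ and $\eta_t$ have the same $(0,1)$-part, so they are equal. The equation $G(p,q)=0$ is \eqref{polar}.
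\end{proof}

Let $g\ge2$. The canonical system has no base points, so by Bertini's theorem some holomorphic one-form has $2g-2>0$ simple zeros \cite{GH}. The real parts of such forms fill a non-empty open cone in $\harm$, and an open cone meets every lattice of full rank. Hence we can fix $t\in\Lambda$ such that $\eta_t$ has zeros, all of them non-degenerate saddles. Let $x_*$ be one of them.

Suppose $\beta$ is constant on an open subset of $W$. Divisors avoiding $x_*$ are dense, so we can choose $a^c$ in this subset with $\phi(x_*)\ne0$. Let $\chi$ correspond to $t$. Lemma \ref{lem:polar}, applied to $kt$ for $k\in\Z$, gives
\[
\av{|\phi|^4\chi^{2k}}=\beta(a^c)\av{|\phi|^2\chi^k}^2=O(k^{-2}).
\]
The last step is the stationary phase bound $O(|k|^{-1})$ for a phase with non-degenerate critical points in two dimensions.

Let $\nu$ be the push-forward of the measure $|\phi|^4\omega$ under $\chi^2:X\to U(1)$. We have shown that its Fourier coefficients are summable, so $\nu$ has a bounded density. On the other hand, by the Morse lemma, $\chi^2=\chi(x_*)^2e^{ix_1x_2}$ in suitable coordinates centred at $x_*$. In a fixed small square, the set $\{|x_1x_2|<\delta\}$ has area at least $c\,\delta\log(1/\delta)$ for small $\delta$. As $\phi(x_*)\ne0$, an arc of length $2\delta$ has $\nu$-measure at least $c'\delta\log(1/\delta)$, with $c'>0$. This is a contradiction.

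The last assertion of the theorem now follows from Theorem \ref{thm:main}(ii). \qed

\appendix

\section{Regular connections}\label{sec:regular}

We recall the classical facts used above; see \cite[III.11]{FK} and \cite[Ch.~2]{GH}. The gauge classes of constant curvature connections form the torus $a^c+\harm$ modulo forms with periods in $2\pi\Z$. The map $a\mapsto\p_a''$ identifies this torus with $Pic^n(X)\cong Jac(X)$, and $\Phi$ becomes $D\mapsto\mathcal O(D)$. So the image of $\Phi$ consists of the classes with $\Null\p''_a\ne\{0\}$.

The transpose of $d\Phi$ at $D$ is the restriction of holomorphic one-forms to $D$. With $K_X$ the canonical divisor, Riemann--Roch gives
\[
\operatorname{rank}d\Phi(D)=g-h^0(K_X-D)=n+1-h^0(D).
\]
Hence $a^c$ is regular exactly when $\dim\Null\p''_{a^c}=1$. The fibre of $\Phi$ over such a point is a single divisor. As $X^{(n)}$ is compact, $\Phi$ embeds the open set $\{h^0(D)=1\}$ onto a submanifold $W$ of complex dimension $n$, which is open in the image of $\Phi$.

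The section $\phi$ is obtained from the canonical section $\hat\phi$ of $\mathcal O(D)$ by an explicit complex gauge transformation, as stated in \cite{CERS}. Identify $\mathcal O(D)$ with $E$ as a smooth bundle, and let $\hat a$ be the unitary connection inducing its holomorphic structure. Solve $d{*df}=d\hat a-b\omega$ for a real function $f$. Then $a^c=\hat a-*df$ has constant curvature and $\p''_{a^c}=e^f\p''_{\hat a}e^{-f}$. So $\phi=e^f\hat\phi$, with the additive constant in $f$ fixed by $\|\phi\|=1$.

\section{An example}\label{sec:example}

Let $X=\R^2/\Z^2$ and $n=1$, so that $b=2\pi$ and $W\cong X$. For the flat metric, the densities $|\phi|^2$ are the translates $\rho_p=\rho(\cdot-p)$ of
\[
\rho(x)=\sqrt2\,\Big|\sum_{m\in\Z}e^{2\pi imx_2-\pi(x_1-m)^2}\Big|^2 .
\]
So $\beta$ is a constant, $\beta_*$. A Gaussian integral gives $\int\rho\,e^{2\pi ikx_1}dx=e^{-\pi k^2/2}$, and then \eqref{polar} gives $\int\rho^2e^{4\pi ix_1}dx=\beta_*e^{-\pi}$. The same holds for $x_2$, because the quarter turn fixes the zero $(\frac12,\frac12)$ of $\rho$ and hence preserves $\rho$.

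Now put $f=\cos4\pi x_1+\cos4\pi x_2$, and take the conformal metric with area form $\omega=(1+4\pi\delta f)\,dx$. By Appendix \ref{sec:regular}, the densities become constant multiples of $e^{\delta f}\rho_p$. Therefore, in $C^2$,
\begin{align*}
\beta(p)&=\frac{\int e^{2\delta f}\rho_p^2\,\omega}{\big(\int e^{\delta f}\rho_p\,\omega\big)^2}\\
&=\beta_*+2\delta\beta_*\big[(1+2\pi)e^{-\pi}-(1+4\pi)e^{-2\pi}\big]f(p)+O(\delta^2).
\end{align*}
The bracket is positive, and $f$ has sixteen critical points, all non-degenerate. For small $\delta\ne0$ the same is true of $\beta$. If $\kappa^2\ne\frac12$, Theorem \ref{thm:main} shows that the branch \eqref{branch} exists at exactly sixteen points of the two-dimensional torus $W$, and that it is locally unique at each of them.

\end{document}
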